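# Operations that preserve integrability: a short proof without representation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini characterised the operations $\mathbb R^I\to\mathbb R$ under which all $\mathcal L^p$ spaces are closed. He proved that they form the free Dedekind $\sigma$-complete truncated Riesz space, and that these spaces form an infinitary variety generated by $\mathbb R$. He proved the same for finite measures and weak units. His proof rests on the Loomis–Sikorski representation theorem for Riesz spaces. We give a short proof of both versions that uses no representation theorem. One decreasing sequence of positive elements turns a counterexample to an equation in any such space into a counterexample in $\mathbb R$.

## 1. The theorem

A Riesz space (vector lattice) $G$ is *Dedekind $\sigma$-complete* if every nonempty countable subset that is bounded above has a supremum. A *weak unit* is an element $1\ge0$ such that $x\wedge1=0$ implies $x=0$. A *truncation*, in the sense of Ball [3], is a map $f\mapsto\overline f$ from $G^+$ to $G^+$ such that, for all $f,g\in G^+$:

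- **(B1)** $f\wedge\overline g\le\overline f\le f$;
- **(B2)** if $\overline f=0$, then $f=0$;
- **(B3)** if $\overline{nf}=nf$ for all $n\in\mathbb N$, then $f=0$.

A truncation is extended to $G$ by $\overline x=\overline{x^+}-x^-$. On $\mathbb R$ we use the unit $1$ and the truncation $\overline x=x\wedge1$.

We treat two cases together.

| | Truncated case | Unital case |
|---|---|---|
| The class $\mathcal V$ | Dedekind $\sigma$-complete Riesz spaces with a truncation | Dedekind $\sigma$-complete Riesz spaces with a weak unit |
| Extra operation | $x\mapsto\overline x$ | the constant $1$ |
| Admissible measures | all measures | finite measures |
| The number $c$ | $0$ | $1$ |

The *basic operations* are $0$, $+$, $\vee$, multiplication by each real scalar, the extra operation, and
$$S\bigl(y;(x_n)_{n\in\mathbb N}\bigr)=\sup_n\,(x_n\wedge y).$$
The morphisms of $\mathcal V$ are the Riesz homomorphisms that preserve countable suprema and the extra operation. These are exactly the maps that preserve the basic operations, because $S(y;(x_n))=\sup_n x_n$ whenever $y$ is an upper bound of the $x_n$.

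*Terms* are built inductively from variables $X_i$ $(i\in I)$ by the basic operations. By induction, each term has only countably many subterms. A term $t$ defines a function $t^G\colon G^I\to G$ for each $G\in\mathcal V$.

We give $\mathbb R^I$ the $\sigma$-algebra generated by the projections $\pi_i$. As usual, $\mathcal L^p(\mu)$ is the set of measurable real functions $f$ with $\int|f|^p\,d\mu<\infty$.

**Theorem** (Abbadini [1, 2]). *The following hold in each of the two cases.*

1. *Let $I$ be any set and let $1\le p<\infty$. For $\tau\colon\mathbb R^I\to\mathbb R$, the following are equivalent.*
   - (a) *For every admissible $\mu$ and every family $(f_i)_{i\in I}$ in $\mathcal L^p(\mu)$, the function $\tau((f_i)_{i\in I})$ lies in $\mathcal L^p(\mu)$.*
   - (b) *The function $\tau$ is measurable, and $|\tau|\le K\bigl(c+\sum_{j\in J}|\pi_j|\bigr)$ for some real $K\ge0$ and finite $J\subseteq I$.*
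   - (c) *There is a term $t$ with $\tau=t^{\mathbb R}$.*
2. *The class $\mathcal V$ is a variety. It is defined by the Riesz space axioms and finitely many further equations.*
3. *The set $F(I)$ of the functions in part 1 is the free algebra of $\mathcal V$ on the projections. The variety $\mathcal V$ is generated by $\mathbb R$: its members are exactly the homomorphic images of subalgebras of powers of $\mathbb R$.*
4. *Every equation valid in $\mathbb R$ is valid in $\mathcal V$. The same holds for implications whose premises are countably many equations and whose conclusion is an equation.*

Thus, up to the choice of primitive operations, $\mathcal V$ is the variety generated by $\mathbb R$ with all the operations that preserve integrability.

## 2. Previous proofs, and what is new

Parts 1–3 comprise Theorems 2.1–2.4, 10.2 and 12.2 and Corollaries 10.4 and 12.4 of [1]. The statement about implications is obtained there from [2].

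The hard part is that $\mathbb R$ generates $\mathcal V$. The only proof I know in the truncated case is that of [1, §§8–10], which runs as follows.

- Equational forms of (B2) and (B3) are derived by computations in lattice-ordered groups.
- The Loomis–Sikorski theorem for Riesz spaces (see [5, 6]) is imported. It is carried over to lattice-ordered groups by an imported embedding theorem.
- For a countably generated algebra, an element inducing the truncation is constructed in the representing space. The representation is then restricted and rescaled.
- The infinitary HSP theorem and a second Loomis–Sikorski construction remove the countability assumption.
- A theorem on automatic linearity leads back to Riesz spaces.

The earlier proof of the unital case [2] also imports the Loomis–Sikorski theorem. The related completeness theorem for $\sigma$-complete Riesz MV-algebras [8] imports its MV-algebra version.

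**What is new is the proof.** Lemmas 1 and 2 below replace all five steps and handle both cases. They use only the textbook facts (R1)–(R3) of Section 3. The equational forms of (B2) and (B3) then need checking only in $\mathbb R$, and the Loomis–Sikorski representation becomes a corollary. We also shorten the proof of (b)$\Rightarrow$(c), which occupies §6 of [1], to a single $\sigma$-algebra argument.

Several ingredients are borrowed.

- Lemma 1 is a Riesz space analogue of the Rasiowa–Sikorski lemma [10]. It is proved by the decreasing-sequence method usually credited to Tarski, combined with the cuts of Yosida's representation. A related sequential construction, for separable spaces with a strong unit, appears in [7].
- The element $\overline{b-\overline b}$ used in Lemma 2 occurs in the representation theory of truncations begun by Ball [3]; see [4, §2].
- The diagonal argument for (a)$\Rightarrow$(b), the equations of Section 6 with the check that they suffice, and the kernel computation of Section 7 follow [1]. They are short, and are given in full.

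We do not need, and do not treat, the auxiliary results of [1] on lattice-ordered groups or its appendix on $p=\infty$.

## 3. Preserving countably many suprema

We use three elementary facts about a Riesz space $G$; see [9].

- **(R1)** If $s=\sup B$, then $d\wedge s=\sup_{b\in B}(d\wedge b)$. Indeed, $0\le d\wedge s-d\wedge b\le s-b$, and $\inf_b(s-b)=0$.
- **(R2)** For $d\ge0$, the set $\{x:|x|\wedge d=0\}$ is an ideal, that is, a solid linear subspace. The quotient of $G$ by an ideal is a Riesz space, and the quotient map is a Riesz homomorphism.
- **(R3)** If $G$ is Dedekind $\sigma$-complete, then it is *Archimedean*: $\inf_{n\ge1}x/n=0$ for $x\ge0$. Indeed, this infimum $z$ satisfies $0\le2z\le z$.

**Lemma 1.** *Let $G$ be an Archimedean Riesz space, let $C\subseteq G$ be countable, and let $0<e\in C$. Let $\mathcal A$ be a countable family of nonempty subsets of $C$, each having a supremum in $G$ that belongs to $C$. Then there are a Riesz subspace $L\supseteq C$ and a Riesz homomorphism $\varphi\colon L\to\mathbb R$ such that $\varphi(e)=1$ and*
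$$\varphi(\sup A)=\sup\varphi(A)\qquad\text{for all }A\in\mathcal A.$$

*Proof.* Form $\mathcal A'$ by adding to $\mathcal A$, for each $x\in C$, the sets $\{x\}$ and $\{-|x|/n:n\ge1\}$. The latter has supremum $0$. Enumerate the pairs $(A,q)\in\mathcal A'\times\mathbb Q$.

*Step 1: a decreasing sequence.* Put $d_0=e$. Given $d_k>0$, let $(A,q)$ be the $k$-th pair. If $d_k\wedge(a-qe)^+>0$ for some $a\in A$, choose such an $a$ and put
$$d_{k+1}=d_k\wedge(a-qe)^+.$$
Otherwise put $d_{k+1}=d_k$.

The set
$$N=\{x\in G:|x|\wedge d_k=0\text{ for some }k\}$$
is an increasing union of ideals, so it is an ideal. Write $x\preceq y$ if $x\le y$ holds in $G/N$, that is, if $(x-y)^+\in N$. Since $e\wedge d_k=d_k>0$ for all $k$, we have $e\notin N$. So for real $r,r'$, we have $re\preceq r'e$ if and only if $r\le r'$.

Every pair $(A,q)\in\mathcal A'\times\mathbb Q$ satisfies
$$qe\preceq a\ \text{ for some }a\in A,\qquad\text{or}\qquad\sup A\preceq qe.\tag{$*$}$$
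Indeed, in the first case of the construction, $(qe-a)^+\wedge d_{k+1}=0$. In the second case, (R1) gives
$$d_k\wedge(\sup A-qe)^+=\sup_{a\in A}\bigl(d_k\wedge(a-qe)^+\bigr)=0.$$

*Step 2: the homomorphism.* The set
$$M=\{x\in G:|x|\preceq\varepsilon e\text{ for all }\varepsilon>0\}$$
is an ideal that contains $N$ but not $e$. The real multiples of $e$ therefore form a Riesz subspace of $G/M$ isomorphic to $\mathbb R$. Its preimage $L=\mathbb Re+M$ is a Riesz subspace of $G$, and
$$\varphi(re+m)=r\qquad(r\in\mathbb R,\ m\in M)$$
defines a Riesz homomorphism on $L$ with $\varphi(e)=1$. Since $N\subseteq M$, the relation $x\preceq y$ implies $\varphi(x)\le\varphi(y)$ for $x,y\in L$.

*Step 3: $C\subseteq L$.* Let $x\in C$. Apply $(*)$ to $\{-|x|/n:n\ge1\}$ and $q=-1$. As $0\preceq-e$ is false, we get $|x|\preceq ne$ for some $n$. Hence
$$r=\inf\{q\in\mathbb Q:x\preceq qe\}$$
is a real number. Let $q<r<q'$ with $q,q'$ rational. Then $x\preceq q'e$, and $(*)$ for $(\{x\},q)$ gives $qe\preceq x$. Thus $|x-re|\preceq(q'-q)e$. So $x-re\in M$, and $x\in L$.

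*Step 4: suprema.* Let $A\in\mathcal A$. By monotonicity, $\sup\varphi(A)\le\varphi(\sup A)$. A rational $q$ strictly between these two numbers would violate both alternatives of $(*)$. So they are equal. ∎

## 4. Moving a counterexample to $\mathbb R$: proof of part 4

**Lemma 2.** *Let $G\in\mathcal V$ and $g\in G^I$. Let $T$ be a countable set of terms, and let $t_0\in T$ satisfy $t_0^G(g)\ne0$. Then there is $v\in\mathbb R^I$ such that $t_0^{\mathbb R}(v)\ne0$, and $t^{\mathbb R}(v)=0$ for every $t\in T$ with $t^G(g)=0$.*

*Proof.* We may assume that $T$ is closed under subterms. Write $[t]=t^G(g)$ and $a=|[t_0]|>0$. We choose a positive multiple $b$ of $a$, and elements $u,e$, such that
$$0<e\le b\wedge u.$$

- In the unital case, take $b=a$, $u=1$ and $e=a\wedge1$.
- In the truncated case, (B3) gives $b=na$ with $\overline b<b$. Take $u=\overline b$ and $e=\overline{b-u}$. Then $e>0$ by (B2). By (B1), $e\le b-u\le b$, and so $e=b\wedge\overline{b-u}\le\overline b=u$.

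For each term $t=S(s;(s_n))$ in $T$, put into $\mathcal A$ the set $\{[s_n]\wedge[s]:n\in\mathbb N\}$, whose supremum is $[t]$. Let $C$ consist of the elements of these sets, all $[t]$ with $t\in T$, and $b,u,e$.

Take $\varphi\colon L\to\mathbb R$ from Lemma 1, and divide it by $\varphi(u)\ge1$. Now $\varphi(u)=1$ and $\varphi(b)\ge\varphi(e)>0$. In particular, $\varphi([t_0])\ne0$.

We claim that $\varphi$ preserves the extra operation. In the unital case, this is the equality $\varphi(u)=1$. In the truncated case, $e\le b-u$ gives $\varphi(b)>1$. Suppose that $x,\overline x\in L$, and first that $x\ge0$. By (B1),
$$b\wedge\overline x\le u\qquad\text{and}\qquad x\wedge u\le\overline x\le x.$$
Apply $\varphi$. Since $\varphi(b)>1$, the first inequality gives $\varphi(\overline x)\le1$. The other two then give $\varphi(\overline x)=\varphi(x)\wedge1$. For $x$ of arbitrary sign, both $x^+$ and $\overline{x^+}=\overline x+x^-$ lie in $L$, so
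$$\varphi(\overline x)=(\varphi(x)^+\wedge1)-\varphi(x)^-=\varphi(x)\wedge1.$$

Put $v_i=\varphi(g_i)$ if $X_i\in T$, and $v_i=0$ otherwise. We have shown that $\varphi$ preserves every application of a basic operation made in evaluating the terms of $T$ at $g$. By induction on terms, $t^{\mathbb R}(v)=\varphi([t])$ for all $t\in T$. The lemma follows. ∎

Every equation can be written as $t=0$. Suppose that an implication with countably many premises, possibly none, fails at some $g\in G^I$. Apply Lemma 2 to its terms, with $t_0=0$ as its conclusion. The implication then fails at some $v\in\mathbb R^I$. This proves part 4.

## 5. The operations: proof of part 1

**(c)$\Rightarrow$(a).** It suffices to check that $\mathcal L^p(\mu)$ is closed under the basic operations. It is a Riesz space of functions, and it contains $1$ when $\mu$ is finite. Truncation and $S$ preserve measurability, and they satisfy $|\overline x|\le|x|$ and $x_0\wedge y\le S(y;(x_n))\le y$.

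**(a)$\Rightarrow$(b).** For the zero measure on $\mathbb R^I$, the space $\mathcal L^p$ consists of all measurable functions. Hence $\tau=\tau((\pi_i)_i)$ is measurable.

The sets that depend on only countably many coordinates form a $\sigma$-algebra for which every $\pi_i$ is measurable. So each set $\{\tau>q\}$ with $q\in\mathbb Q$ is of this kind. It follows that $\tau$ depends only on the coordinates in some countable set $D\subseteq I$. Write $D$ as the union of finite sets $J_0\subseteq J_1\subseteq\cdots$.

If (b) fails, there are points $v^n\in\mathbb R^I$ with
$$|\tau(v^n)|>2^n\Bigl(c+\sum_{j\in J_n}|v^n_j|\Bigr)\qquad(n\in\mathbb N).$$
We may take their coordinates outside $D$ to be $0$. Define a measure $\mu$ and functions $f_i$ on $\mathbb N$ by
$$\mu(\{n\})=|\tau(v^n)|^{-p},\qquad f_i(n)=v^n_i.$$
The measure is admissible, since $\mu(\{n\})<2^{-np}$ when $c=1$. For each $i$ we have $|f_i(n)|^p\mu(\{n\})\le2^{-np}$ for all large $n$, so $f_i\in\mathcal L^p(\mu)$. But
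$$\int|\tau((f_i)_i)|^p\,d\mu=\sum_n1=\infty,$$
which contradicts (a).

**(b)$\Rightarrow$(c).** Let $\mathcal T$ be the set of all functions $t^{\mathbb R}\colon\mathbb R^I\to\mathbb R$. In both cases it is a Riesz space of functions closed under $f\mapsto f\wedge1$. Using $S$, it is also closed under pointwise suprema of sequences bounded above by a member of $\mathcal T$. It contains the bound $w=K(c+\sum_{j\in J}|\pi_j|)$ from (b). Put
$$\Sigma=\{E\subseteq\mathbb R^I:w\mathbf 1_E\in\mathcal T\}.$$
This is a $\sigma$-algebra, because $0\in\mathcal T$, $\;w\mathbf 1_{\mathbb R^I\setminus E}=w-w\mathbf 1_E$, and $w\mathbf 1_{\bigcup E_n}=\sup_n w\mathbf 1_{E_n}$.

For $f\in\mathcal T$ we have $\{f>1\}\in\Sigma$, because
$$w\mathbf 1_{\{f>1\}}=\sup_n\bigl(w\wedge n(f-(f\wedge1))\bigr).$$
Taking $f=\pi_i/r$ shows that $\Sigma$ contains $\{\pi_i>r\}$ for $r>0$, and $\{\pi_i<r\}$ for $r<0$. The corresponding half-lines generate the Borel sets of $\mathbb R$. So $\Sigma$ contains every measurable subset of $\mathbb R^I$.

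Therefore every measurable $h$ with $0\le h\le w$ satisfies
$$h=\sup_{q\in\mathbb Q\cap[0,1]}q\,w\mathbf 1_{\{qw\le h\}}\in\mathcal T.$$
In particular, $\tau=\tau^+-\tau^-\in\mathcal T$. ∎

## 6. The variety and its free algebras

**Proof of part 2.** An inequality $s\le t$ stands for the equation $s\vee t=t$. Below, $f$ and $g$ abbreviate $x^+$ and $y^+$. To the Riesz space axioms add
$$\begin{aligned}
S(y;(x_n))&=(x_0\wedge y)\vee S(y;(x_{n+1})),\\
S(y;(x_n))&=S(y;(x_n\wedge y)),\\
S(y;(x_n\wedge z))&\le z.
\end{aligned}$$
In the truncated case, also add
$$\overline x=\overline{x^+}-x^-,\qquad 0\le f\wedge\overline g\le\overline f\le f,$$
$$f=S\bigl(f;(n\overline f)_n\bigr),\qquad f=S\bigl(f;(nf-\overline{nf})_n\bigr).$$
In the unital case, add instead
$$0\le1,\qquad f=S\bigl(f;(n(f\wedge1))_n\bigr).$$
All these equations hold in $\mathbb R$. By part 4, they hold throughout $\mathcal V$.

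Conversely, let an algebra satisfy them. Iterating the first equation shows that $S(y;(x_n))$ is an upper bound of the elements $x_n\wedge y$. If $z$ is another upper bound, the next two give
$$S(y;(x_n))=S(y;(x_n\wedge y))=S(y;(x_n\wedge y\wedge z))\le z.$$
Thus $S(y;(x_n))=\sup_n(x_n\wedge y)$, and the algebra is Dedekind $\sigma$-complete.

In particular, $S(f;(0)_n)=0$ for $f\ge0$. So the equations of the form $f=S(f;\dots)$ give (B2) and (B3) in the truncated case, and the weak unit property in the unital case. The remaining requirements are listed explicitly. Hence the algebra belongs to $\mathcal V$. ∎

**Proof of part 3.** Equations pass to powers, subalgebras and homomorphic images. So, by part 2, $\mathcal V$ contains every homomorphic image of a subalgebra of a power of $\mathbb R$. By part 1, $F(I)$ is the subalgebra of $\mathbb R^{\mathbb R^I}$ consisting of all $t^{\mathbb R}$. Hence $F(I)\in\mathcal V$.

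Given $G\in\mathcal V$ and $g\in G^I$, define
$$\psi\colon F(I)\to G,\qquad\psi(t^{\mathbb R})=t^G(g).$$
This is well defined by part 4. It preserves the basic operations and sends $\pi_i$ to $g_i$. Any map with these two properties is given by the same formula. So $F(I)$ is free on the projections.

Finally, take $I=G$ and $g_i=i$. Then $\psi$ is onto, so $G$ is a homomorphic image of a subalgebra of a power of $\mathbb R$. ∎

This completes the proof of the Theorem.

## 7. The representation theorem as a corollary

For a $\sigma$-ideal $\mathcal I$ of subsets of a set $X$, let $\mathbb R^X/\mathcal I$ be the quotient of $\mathbb R^X$ by equality outside a member of $\mathcal I$. The basic operations have countable arity, so they pass to this quotient. By part 3, it belongs to $\mathcal V$.

**Corollary** (the Loomis–Sikorski theorems [1, Theorems 10.1 and 12.1]). *Every $G\in\mathcal V$ admits an injective morphism into some $\mathbb R^X/\mathcal I$.*

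*Proof.* Take a surjective morphism $\psi\colon F(I)\to G$, and put $X=\mathbb R^I$. Let $\mathcal I$ consist of the subsets of $X$ covered by countably many sets $\{f_n\ne0\}$ with $f_n\in\ker\psi$.

If $\psi(f)=0$, then $\{f\ne0\}\in\mathcal I$. Conversely, if $f\in F(I)$ and $\{f\ne0\}$ has such a cover, then
$$|f|=\sup_{n,k}\bigl(|f|\wedge k|f_n|\bigr),$$
and applying $\psi$ gives $\psi(f)=0$. So the natural morphism $F(I)\to\mathbb R^X/\mathcal I$ has the same kernel as $\psi$. It therefore induces the required embedding. ∎

## References

1. M. Abbadini, *Operations that preserve integrability, and truncated Riesz spaces*, arXiv:1807.05533. Statement numbers refer to the arXiv text.
2. M. Abbadini, *Dedekind $\sigma$-complete $\ell$-groups and Riesz spaces as varieties*, arXiv:1712.04374.
3. R. N. Ball, *Truncated abelian lattice-ordered groups I: The pointed (Yosida) representation*, Topology Appl. 162 (2014), 43–65.
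4. K. Boulabiar and R. Hajji, *A Johnson–Kist type representation for truncated vector lattices*, arXiv:2007.06128.
5. G. Buskes, B. de Pagter and A. van Rooij, *The Loomis–Sikorski theorem revisited*, Algebra Universalis 58 (2008), 413–426.
6. G. Buskes and A. van Rooij, *Small Riesz spaces*, Math. Proc. Cambridge Philos. Soc. 105 (1989), 523–536.
7. T. Coquand and B. Spitters, *Formal topology and constructive mathematics: the Gelfand and Stone–Yosida representation theorems*, arXiv:0808.2705.
8. A. Di Nola, S. Lapenta and I. Leuştean, *Infinitary logic and basically disconnected compact Hausdorff spaces*, arXiv:1709.08397.
9. W. A. J. Luxemburg and A. C. Zaanen, *Riesz Spaces I*, North-Holland, 1971.
10. H. Rasiowa and R. Sikorski, *A proof of the completeness theorem of Gödel*, Fund. Math. 37 (1950), 193–200.
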